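\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\title{Random walks on arbitrary graphs: exact decoupling and survival of infection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Poisson system of independent random walks on a graph, and an infection that passes between particles when they meet and from which particles recover at rate $\gamma$. We show that for every density of particles there is a $\gamma>0$ for which the infection survives on \emph{every} infinite, connected, locally finite graph. Nothing is assumed about degrees, volume growth or regularity of the heat kernel. Positive speed, in contrast, fails on a tree of maximum degree three. The proof rests on a decoupling theorem with no error term: on any such graph, the particle system dominates a system of short-lived particles, thinned around an independent sparse set of defects. Survival then follows from a Lyapunov function built from a heat equation with absorption.
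\end{abstract}

\section{Introduction}\label{sect:intro}

Let $G=(V,E)$ be an infinite, connected and locally finite graph, with conductances $\mu_{x,y}=\mu_{y,x}$ that satisfy
\begin{equation}\label{eq:mu}
\mu_{x,y}\geq 1\quad\text{for all }(x,y)\in E.
\end{equation}
We call $(G,\mu)$ a \emph{network}. The constant $1$ is only a normalization, and neither the degrees nor the conductances need be bounded above.

Write $\mu_x=\sum_{y\sim x}\mu_{x,y}$ and fix a density $\lambda>0$. Place on each vertex $x$ an independent Poisson number of particles with mean $\lambda\mu_x$. The particles move independently in continuous time, jumping from $x$ to $y$ at rate $\mu_{x,y}/\mu_x$, so the system is stationary. At time $0$ we add one infected particle at a vertex $o$. A healthy particle becomes infected when it shares a site with an infected one, and each infected particle becomes healthy again at rate $\gamma$. The infection \emph{survives} if there are infected particles at all times. Our main result is that a small recovery rate guarantees survival, whatever the network.

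\begin{thrm}\label{thrm:survival}
For every $\lambda>0$ and $\epsilon\in(0,1)$ there exists $\gamma_0=\gamma_0(\lambda,\epsilon)>0$ such that, for every network, every vertex $o$ and every $\gamma\leq\gamma_0$, the infection survives with probability at least $1-\epsilon$.
\end{thrm}

Survival for small $\gamma$ was proved on $\Z^d$ by Kesten and Sidoravicius \cite{KS06}. Gracar and Stauffer \cite{GS} extended it to uniformly elliptic random conductances on $\Z^d$, using their Lipschitz surface \cite{GSlip}. Drewitz, Gallo and Gracar \cite{DGG} extended it to Sierpi\'nski gaskets and carpets. See also \cite{BS} for local survival on $\Z^d$, and \cite{Gr} for a model with Brownian particles. All these works use a regular tessellation of space and precise heat kernel estimates. Theorem~\ref{thrm:survival} applies, with the same $\gamma_0$, to all infinite Cayley graphs, all infinite locally finite trees and all infinite connected subgraphs of $\Z^d$. In particular it covers supercritical percolation clusters, for which \cite{GS} proves a decoupling result but not survival. Reversing time shows that every network also supports an endemic state.

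\begin{cor}\label{cor:endemic}
Let $\gamma\leq\gamma_0(\lambda,\epsilon)$ and start with all particles infected. Then, for all $t\geq0$ and $x\in V$, the expected number of infected particles at $x$ at time $t$ is at least $(1-\epsilon)\lambda\mu_x$.
\end{cor}

The proofs in \cite{GS,DGG} steer the infection: they show that it is likely to pass from a cell of the tessellation to any prescribed neighboring cell. On $\Z^d$ this also gives positive speed, as in \cite{KS05,GS}. Our next result shows that this part of the picture does not extend. (For a slowdown of a related process on finite graphs, see \cite{GSS}.)

\begin{thrm}\label{thrm:slow}
There are a tree of maximum degree $3$ with unit conductances, a vertex $o$ and a constant $C$ such that the following holds for $\lambda\leq1/200$ and all $\gamma\geq0$. Almost surely, for all large $t$, every particle infected at time $t$ is within distance $C\sqrt{t\log t}$ of $o$.
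\end{thrm}

There are therefore two obstacles to Theorem~\ref{thrm:survival}. The infection cannot be steered, and the particle system has long memory. The standard tools against long memory are local mixing \cite{SS,GS} and soft local times \cite{PT}. They couple the particles with a fresh Poisson process, at the cost of an event of small probability on which the coupling fails. On $\Z^d$ a union bound over cells controls these failures. A general graph may combine exponential growth with slow local mixing, and then the union bound is useless. Moreover, the failures depend on the very particles that carry the infection.

Our second main result removes the failure event. A \emph{cloud} is a Poisson system of random walks that exist only during a given time interval. One system \emph{dominates} another if it gives larger expectation to all functionals that can only decrease when trajectories are deleted or cut into pieces. Precise definitions are in Section~\ref{sect:setup}.

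\begin{thrm}\label{thrm:dec_simple}
For every $\lambda>0$ and $\epsilon\in(0,1)$ there exist $M$ and $T_0$ such that the following holds for all $T\geq T_0$ and every network. There is a random field $H\geq0$ on $V\times T\Z$, with $\E[H(x,t)]\leq\epsilon$ everywhere, such that the particle system dominates a union of clouds indexed by $n\in\Z$ that are independent given $H$. The $n$-th cloud lives during $[nT,(n+M)T]$ and has density
\[
\tfrac{(1-\epsilon)\lambda}{M}\,\big(1-H(\cdot,nT)\big)_+ .
\]
The field $H$ is a sum of heat kernels centered at the points of a Poisson process.
\end{thrm}

The field $H$ cannot be omitted. On $\Z$, the origin stays empty for time $t$ with probability at least $e^{-C\sqrt t}$, while for independent clouds of constant density this probability is exponentially small. Theorem~\ref{thrm:dec_simple} plays the role that the theorem of Liggett, Schonmann and Stacey \cite{LSS} plays for finitely dependent fields. The closest earlier result is due to Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST}. They cut the trajectories of random interlacements into shorter ones separated by gaps, scale by scale, and obtain couplings that succeed with high probability in a box. We follow the same plan of cutting, but we replace each coupling by a differential inequality. Paying for one change of a model by another along an interpolation goes back to Aizenman and Grimmett \cite{AG}, and was used against long-range dependence in \cite{DGRSY}.

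To prove survival without steering, we run the equation $\partial_tw=\Delta w-w^4$ from the current density of infected particles and take the mass that remains at a distant time. Solutions decay like $t^{-1/3}$ because of the absorption, while the heat kernel of any network decays at least like $t^{-1/2}$. Hence a single particle hardly changes the absorption felt by the others, and the remaining mass is nearly linear at the scale of one particle. We deduce that a bounded function of this mass is a submartingale. The exponent $4$ is chosen above the critical value $3$ for this equation on the line \cite{GV}.

Section~\ref{sect:setup} contains the definitions and the one heat kernel bound that we use. In Section~\ref{sect:dec} we state and prove a detailed version of Theorem~\ref{thrm:dec_simple}. Section~\ref{sect:lyap} studies the Lyapunov function. In Section~\ref{sect:spread} we prove Theorem~\ref{thrm:survival}, Corollary~\ref{cor:endemic} and Theorem~\ref{thrm:slow}. Throughout, $c$ and $C$ denote absolute constants.

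\section{Heat kernel estimate and clouds}\label{sect:setup}

Let $\PP_x$ be the law of the walk $Y$ started at $x$, and set
\[
q_t(x,y)=\frac{\PP_x[Y_t=y]}{\mu_y},\qquad P_tf(x)=\sum_yq_t(x,y)f(y)\mu_y,\qquad \|f\|_p^p=\sum_x|f(x)|^p\mu_x .
\]
The kernel $q_t$ is symmetric. Thus $P_t$ preserves constants, and it preserves the norm $\|\cdot\|_1$ of non-negative functions. The following bound is well known, and we include Nash's argument for it.

\begin{prop}\label{prop:heat}
On every network, $q_t(x,y)\leq2t^{-1/2}$ for all $t>0$ and $x,y\in V$. Consequently $\|P_tf\|_\infty\leq2t^{-1/2}\|f\|_1$.
\end{prop}

\begin{proof}
Let $f=q_t(x,\cdot)$ and $h(t)=\|f\|_2^2=q_{2t}(x,x)$. Let $\mathcal E$ be the sum of $\mu_{y,z}(f(y)-f(z))^2$ over all edges, so that $h'=-2\mathcal E$. Every vertex is the start of an infinite self-avoiding path. Summing the increments of $f^2$ along it, and using \eqref{eq:mu} and Cauchy--Schwarz, gives $\|f\|_\infty^2\leq2(\mathcal Eh)^{1/2}$. Since $h\leq\|f\|_\infty\|f\|_1=\|f\|_\infty$, we get $h^3\leq-2h'$, and so $h(t)\leq t^{-1/2}$. Finally, $q_t(x,y)^2\leq q_t(x,x)q_t(y,y)\leq2/t$.
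\end{proof}

A \emph{configuration} is a countable collection of trajectories in $G$, each defined on its own closed time interval. We regard the stationary particle system as a configuration of trajectories defined on $\mathbb R$.

\begin{mydef}
A \emph{cloud} on $[a,a']$ with \emph{density} $\theta:V\to[0,\infty)$ is a Poisson process of trajectories on $[a,a']$ with intensity $\sum_x\theta(x)\mu_x\PP_x$, the walks being started at time $a$.
\end{mydef}

The restriction of this cloud to $[t,a']$ is a cloud with density $P_{t-a}\theta$. Densities add when independent clouds on the same interval are superposed.

\begin{mydef}\label{def:dom}
A measurable function $f$ from configurations to $[0,1]$ is \emph{monotone} if
\begin{itemize}
\item[(a)] $f(\eta)=\sup\{f(\eta'):\eta'\subseteq\eta\text{ finite}\}$, and
\item[(b)] $f$ does not increase when a trajectory is replaced by its restrictions to finitely many disjoint subintervals.
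\end{itemize}
A random configuration $\eta$ \emph{dominates} $\eta'$ if $\E f(\eta)\geq\E f(\eta')$ for every monotone $f$.
\end{mydef}

By (a), monotone functions are increasing and are continuous along increasing unions. Domination is transitive, and it is preserved by taking mixtures and by adding an independent configuration to both sides.

The infection is defined on any configuration as follows. Give each trajectory, and the added particle, independent \emph{recovery marks} at rate $\gamma$. An \emph{infection path} up to time $t$ consists of particles $i_0,\dots,i_m$ and times $0=s_0\leq\dots\leq s_{m+1}=t$ such that:
\begin{itemize}
\item $i_0$ is the added particle;
\item $i_{l-1}$ and $i_l$ share a site at time $s_l$, for $1\leq l\leq m$;
\item $i_l$ is defined and has no recovery mark during $[s_l,s_{l+1}]$, for $0\leq l\leq m$.
\end{itemize}
The particle $i_m$ is then infected at time $t$. Given the configuration, the probability that an infection path up to time $t$ exists is a monotone function. Indeed, infection paths are finite, and a path that uses pieces of trajectories is also a path for the uncut trajectories.

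\section{Decoupling via cutting}\label{sect:dec}

Fix $\lambda>0$, an integer $M\geq10$ and $T\geq1$. For $k\geq0$ define
\[
m_k=M(k+1)^2,\qquad d_0=T,\qquad d_{k+1}=(m_k+1)d_k,\qquad L_k=m_kd_k,
\]
\[
\rho_k=\frac{\lambda}{m_k+1}\prod_{j>k}\frac{m_j-1}{m_j+1}\Big(1-\frac3{m_j}\Big).
\]
Clouds of level $k$ will be born at the multiples of $d_k$ and live for time $L_k$. The product is at least $1-4/M$, so $M\rho_0\geq(1-5/M)\lambda$. For $k\geq1$ let
\[
A_k=2^{km_k}\sqrt{d_{k-1}},\qquad b_k=\lambda\exp\Big\{-\frac{\lambda\sqrt{d_{k-1}}}{64\,m_k^5}\Big\}.
\]
Since $\sqrt{d_{k-1}}\geq\sqrt T\,(k-1)!$ and $L_k\leq(m_k+1)^2d_{k-1}$, we have for every fixed $p$ that
\begin{equation}\label{eq:small}
\sum_{k\geq1}b_k(A_kL_k)^p\longrightarrow0\quad\text{as }T\to\infty .
\end{equation}

For $k\geq1$ and $s\in d_{k-1}\Z$, let $\cM_{k,s}$ be independent Poisson processes on $V$ with intensity $b_k\mu_x$. Their points are the \emph{defects} of level $k$ at time $s$. Define
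\begin{equation}\label{eq:H}
H(y,t)=\sum_{k\geq1}A_k\sum_{s:\ d_{k-1}\leq t-s\leq2L_k}\ \sum_{x\in\cM_{k,s}}q_{t-s}(x,y).
\end{equation}

\begin{thrm}\label{thrm:dec}
There exists $T_0=T_0(\lambda,M)$ such that the following holds for all $T\geq T_0$ and every network. The particle system dominates a union of clouds, one on $[nT,(n+M)T]$ for each $n\in\Z$, that are independent given the defects and have densities $\rho_0\big(1-H(\cdot,nT)\big)_+$.
\end{thrm}

We have $\E[H(y,t)]\leq\sum_k3A_kL_kb_k$, so Theorem~\ref{thrm:dec_simple} follows from Theorem~\ref{thrm:dec} and \eqref{eq:small}. The main step is to make a single cut.

\begin{prop}\label{prop:cut}
Let $a<s<s'<a'$, $\rho>0$, $\delta\in(0,1/3)$ and $\sigma\geq\sup_{x,y}q_{s'-s}(x,y)$. Suppose that $\beta:=\exp\{-\delta^3\rho/(4\sigma)\}$ is at most $\delta$. Let $\cM$ be a Poisson process on $V$ with intensity $\beta\rho\mu_x$. For $\theta:V\to[0,1]$, set
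\[
\tilde\theta=\Big(2P_{s'-a}\theta-1-\sigma^{-1}\sum_{x\in\cM}q_{s'-s}(x,\cdot)\Big)_+ .
\]
Then a cloud on $[a,a']$ with density $\rho\theta$ dominates the union of a cloud on $[a,s]$ with density $(1-3\delta)\rho\theta$ and a cloud on $[s',a']$ with density $\rho\tilde\theta$, the two being independent given $\cM$.
\end{prop}

\begin{proof}
By Definition~\ref{def:dom}(a) we may assume that $\theta$ has finite support. Write $q=q_{s'-s}$, $\theta'=P_{s'-a}\theta$, $W=\{\theta'>1/2\}$ and $\kappa=1-\delta$.

We call a trajectory $\omega$ on $[a,s]$ a \emph{first piece}, and denote its endpoint by $x_\omega$. We call a trajectory $\omega'$ on $[s',a']$ a \emph{second piece}, and denote its starting point by $y_{\omega'}$. Let $\alpha$ be the intensity of the cloud on $[a,s]$ with density $\rho\theta$, and let $\nu=\sum_y\mu_y\PP_y$ on second pieces. Cutting the original cloud gives a Poisson process of pairs with intensity
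\[
\alpha(d\omega)\,q(x_\omega,y_{\omega'})\,\nu(d\omega'),
\]
whose marginals are $\alpha$ and $\rho\theta'(y_{\omega'})\nu(d\omega')$.

\emph{The interpolation.} For $r\in[0,1]$, take four independent Poisson processes with the following finite intensities:
\[
\begin{array}{ll}
\text{pairs:}&(1-r)\kappa\,\alpha(d\omega)q(x_\omega,y_{\omega'})\nu(d\omega'),\\[2pt]
\text{single first pieces:}&r\kappa(1-2\delta)\,\alpha(d\omega),\\[2pt]
\text{single second pieces:}&n(y_{\omega'})\nu(d\omega'),\quad\text{where }n=(r\kappa+\delta)\rho\theta',\\[2pt]
\text{defects on }V\text{:}&r\beta\,\alpha(x_\omega\in\cdot\,).
\end{array}
\]
Keep all first pieces. Keep each second piece, paired or single, independently with probability
\[
\one_W(y)\prod_{\text{defects }x}e^{-\delta q(x,y)/\sigma},\qquad y=y_{\omega'}.
\]
Fix a monotone $f$, and let $\phi$ be the conditional expectation, given the four processes, of $f$ applied to the kept pieces.

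At $r=0$, the kept pieces can be obtained from the original cloud by cutting and deleting. At $r=1$, they form two clouds that are independent given the defects. Their densities are at least $(1-3\delta)\rho\theta$ and $\rho\tilde\theta$, because $\theta'\one_W\geq(2\theta'-1)_+$, $e^{-v}\geq1-v$, and the defects can be realized as a subset of $\cM$. So it suffices to show that $\E\phi$ is non-increasing in $r$.

Let $D_\omega$ and $D_{\omega'}$ denote the increments caused by adding a piece, and let $\phi^x$ be the value of $\phi$ after adding a defect at $x$. Adding a pair changes $\phi$ by $D_\omega\phi+D_{\omega'}\phi+D_{\omega'}D_\omega\phi$. By Lemma~\ref{lem:poisson}(c) and the form of the marginals,
\[
\frac{d}{dr}\E\phi=\int\Big\{-\kappa\!\int q(x_\omega,y_{\omega'})\,\E[D_{\omega'}D_\omega\phi]\,\nu(d\omega')-2\delta\kappa\,\E[D_\omega\phi]-\beta\,\E[\phi-\phi^{x_\omega}]\Big\}\alpha(d\omega).
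\]
Fix $\omega$, and put $x=x_\omega$ and $\psi=D_\omega\phi\geq0$. Since $\phi^x\leq\phi$, it is enough to prove that
\begin{equation}\label{eq:key}
-\int q(x,y_{\omega'})\,\E[D_{\omega'}\psi]\,\nu(d\omega')\leq2\delta\,\E\psi+\beta\,\E[\phi-\phi^x].
\end{equation}

\emph{Proof of \eqref{eq:key}.} We have $D_{\omega'}\psi=0$ unless $y_{\omega'}\in W$, and $n\geq\delta\rho/2$ on $W$. Let $z(y)=q(x,y)/n(y)$ on $W$ and $z=0$ elsewhere. Let $Z$ be the sum of $z(y_{\omega'})$ over the single second pieces. Its mean $\bar Z$ is at most $1$. By Lemma~\ref{lem:poisson}(a), the left side of \eqref{eq:key} equals $\E[(\bar Z-Z)\psi]$.

Let $\tau=\delta^2\rho/(2\sigma)$, so that $\tau z(y)\leq\delta q(x,y)/\sigma\leq\delta$. As $\bar Z-Z\leq1$, we have
\[
\bar Z-Z\leq\delta+e^{\tau(\bar Z-\delta-Z)}.
\]
By Lemma~\ref{lem:poisson}(b), $\E[e^{-\tau Z}\psi]=\E[e^{-\tau Z}]\,\tilde\E\psi$, where under $\tilde\E$ the single second pieces are thinned with retention probability $e^{-\tau z}$. The inequality $1-e^{-v}\geq(1-\delta/2)v$ on $[0,\delta]$ gives $\E[e^{-\tau Z}]\leq e^{-(1-\delta/2)\tau\bar Z}$. Since $e^{-\tau\delta/2}=\beta$, we obtain
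\[
\E[(\bar Z-Z)\psi]\leq\delta\,\E\psi+\beta\,\tilde\E\psi .
\]
Now $\tilde\E\psi=\tilde\E[\phi+\psi]-\tilde\E\phi$. Thinning can only lower the increasing function $\phi+\psi$, so $\tilde\E[\phi+\psi]\leq\E[\phi+\psi]$. A defect at $x$ thins every second piece at least as much as $\tilde\E$ does, so $\tilde\E\phi\geq\E\phi^x$. Therefore $\tilde\E\psi\leq\E\psi+\E[\phi-\phi^x]$. Together with $\beta\leq\delta$, this gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:dec}]
Fix a top level $K$. A \emph{slot} of level $k\leq K$ is an interval $[t,t+L_k]$ with $t\in d_k\Z$ that meets $(-d_K,d_K)$. Let $\sigma_l=2d_{l-1}^{-1/2}$ and
\[
H_k(y,t)=\sum_{l=k+1}^K\frac{2^{m_{k+1}+\dots+m_l}}{\sigma_l}\sum_{s:\ d_{l-1}\leq t-s\leq L_{k+1}+\dots+L_l}\ \sum_{x\in\cM_{l,s}}q_{t-s}(x,y).
\]
We show by downward induction on $k$ that the particle system dominates a union of clouds, one on each slot $[t,t+L_k]$, that are independent given the defects and have densities $\rho_k(1-H_k(\cdot,t))_+$. We have $H_0\leq H$. So the case $k=0$ proves the theorem, by letting $K\to\infty$ and using Definition~\ref{def:dom}(a).

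There are $m_K+1$ slots of level $K$, and $(m_K+1)\rho_K\leq\lambda$. The claim for $k=K$ follows by splitting the particles into independent classes.

Assume the claim for some $k\geq1$, and condition on the defects of levels above $k$. Consider the cloud born at $t$, with density $\rho_k\theta$. Split it into $m_{k-1}+1$ independent parts of density $\rho\theta$, where
\[
\rho=\frac{\rho_k}{m_{k-1}+1}\geq\frac{\lambda}{8m_k^2}.
\]
From part number $i\in\{0,\dots,m_{k-1}\}$ we extract clouds on the intervals $[t_j,t_j+L_{k-1}]$, where
\[
t_j=t+i\,d_{k-1}+j\,d_k,\qquad 0\leq j\leq m_k-2 .
\]
These intervals lie in $[t,t+L_k]$, and consecutive ones are separated by gaps of length $d_{k-1}$.

Restrict the part to $[t_0,t+L_k]$, and apply Proposition~\ref{prop:cut} at each gap from left to right, with $\delta=1/m_k$ and $\sigma=\sigma_k$. This choice of $\sigma$ is allowed by Proposition~\ref{prop:heat}. It gives $\beta\leq b_k/\lambda$, which is at most $\delta$ for all $k$ when $T$ is large, by \eqref{eq:small}. The $j$-th cloud obtained has density at least $(1-3/m_k)\rho\theta_j$, where $\theta_0=P_{t_0-t}\theta$ and
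\[
1-\theta_{j+1}\leq2P_{d_k}(1-\theta_j)+\sigma_k^{-1}\sum_xq_{d_{k-1}}(x,\cdot).
\]
The last sum runs over the defects of the cut, which we assign to the time $s=t_j+L_{k-1}$. At most $m_k$ cuts are assigned to the same time, and $m_k\beta\rho\leq b_k$. So we may realize their defects as disjoint subsets of $\cM_{k,s}$. Iterating the last display and using the semigroup property gives $1-\theta_j\leq H_{k-1}(\cdot,t_j)$.

Every slot of level $k-1$ arises in this way from exactly $m_k-1$ slots of level $k$. Superposing the corresponding clouds completes the induction, because $(m_k-1)(1-3/m_k)\rho=\rho_{k-1}$.
\end{proof}

\section{A Lyapunov function}\label{sect:lyap}

This section is deterministic. Fix integers $J\geq1$ and $N\geq0$, and $T\geq J^2$. Let $t_j=jT/J$ for $1\leq j\leq J$, and
\[
g(w)=w\big(1+(Jw)^3\big)^{-1/3},\qquad w\geq0 .
\]
Then $g(w)\leq\min\{w,1/J\}$ and $g(w)^{-3}=w^{-3}+J^3$. Moreover,
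\begin{equation}\label{eq:g}
g'(w)=\big(1+(Jw)^3\big)^{-4/3}\in(0,1],\qquad|(\log g')'(w)|\leq\min\{4J,\,4J^3w^2\}.
\end{equation}

Let $\chi=(\chi_{n,j})$, for $0\leq n<N$ and $1\leq j\leq J$, be an array of functions on $V$. It will account for the defects. We call $\chi$ \emph{admissible} if $0\leq\chi_{n,j}\leq\bar\chi_n$ for constants $\bar\chi_n\geq1$ with $\prod_n\bar\chi_n\leq2$. For admissible $\chi$ and $u\geq0$ with $\|u\|_1<\infty$, define $w_0=u$ and
\begin{equation}\label{eq:S}
w_{n+1}=\cS_nw_n:=\frac1J\sum_{j=1}^JP_{T-t_j}\big[\chi_{n,j}\,g(P_{t_j}w_n)\big].
\end{equation}
This is a discrete version of $\partial_tw=\Delta w-w^4$. Our Lyapunov function is
\[
\Phi(u,\chi)=\frac{F(u,\chi)}{F(u,\chi)+200},\qquad\text{where }F(u,\chi)=\|w_N\|_1 .
\]
Both $F$ and $\Phi$ are increasing in $u$ and $\chi$, and they vanish at $u=0$. They are continuously differentiable in $u\in L^1(\mu)$ and in bounded $\chi$. Let
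\[
\cS_n'v=\frac1J\sum_jP_{T-t_j}\big[\chi_{n,j}\,g'(P_{t_j}w_n)\,P_{t_j}v\big].
\]
The derivatives of $F$ in directions $v\geq0$ and $\zeta\geq0$ are
\begin{align}
\partial_uF[v]&=\|\cS'_{N-1}\cdots\cS'_0v\|_1,\label{eq:du}\\
\partial_\chi F[\zeta]&=\sum_{n<N}\Big\|\cS'_{N-1}\cdots\cS'_{n+1}\frac1J\sum_jP_{T-t_j}\big[\zeta_{n,j}\,g(P_{t_j}w_n)\big]\Big\|_1 .\label{eq:dchi}
\end{align}

From \eqref{eq:S} we get $\|w_{n+1}\|_\infty^{-3}\geq\bar\chi_n^{-3}(\|w_n\|_\infty^{-3}+J^3)$. Hence $\|w_n\|_\infty\leq2J^{-1}n^{-1/3}$ for $n\geq1$, whatever $u$ is. By \eqref{eq:g}, for all values $w$ in this range,
\begin{equation}\label{eq:curv}
0\leq-\log g'(w)\leq\frac{11}n,\qquad|(\log g')'(w)|\leq16J\,n^{-2/3}.
\end{equation}

The first lemma says that $F$ is nearly linear at the scale of a bounded number of particles. It is essential that its constants do not depend on $N$ or $u$.

\begin{lemma}\label{lem:add}
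For every $B$ there exists $T_1=T_1(J,B)$ such that, if $T\geq T_1$, $v\geq0$ and $\|v\|_1\leq B$, then
\[
F(u+v,\chi)-F(u,\chi)\geq\tfrac34\,\partial_uF(u,\chi)[v].
\]
If also $\|v\|_1\leq50$, then $\Phi(u+v,\chi)-\Phi(u,\chi)\geq\frac12\partial_u\Phi(u,\chi)[v]$.
\end{lemma}

\begin{proof}
Replace $u$ by $u+rv$ with $r\in[0,1]$. As $g'\leq1$, this raises $w_n$ by at most $2P_{nT}v$. By Proposition~\ref{prop:heat}, it raises $P_{t_j}w_n$ by at most $4B(nT+T/J)^{-1/2}$. We use \eqref{eq:g} for $n=0$ and \eqref{eq:curv} for $n\geq1$. They show that the expression \eqref{eq:du} is multiplied by a factor of at least
\[
\exp\Big\{-16BJ^{3/2}T^{-1/2}-64BJT^{-1/2}\sum_{n\geq1}n^{-7/6}\Big\}.
\]
This is at least $3/4$ for large $T$, and integrating over $r$ gives the first claim.

The increase of $F$ is at most $2\|v\|_1\leq100$. So the increase of $\Phi$ is at least $\frac23\cdot200/(F+200)^2$ times the increase of $F$, which gives the second claim.
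\end{proof}

A defect is a much larger perturbation. The next lemma shows that its effect exceeds the linear approximation by at most a polynomial factor.

\begin{lemma}\label{lem:remove}
Let $A\geq1$, and let $\ell\geq1$ be an integer. Suppose that $0\leq\chi'\leq\chi$, that $\chi'_{n,j}=\chi_{n,j}$ for $n\geq\ell$, and that $\|\chi_{n,j}-\chi'_{n,j}\|_1\leq A$ for all $n,j$. Then
\[
\Phi(u,\chi)-\Phi(u,\chi')\leq C(A\ell)^{68}\,\partial_\chi\Phi(u,\chi)[\chi-\chi'].
\]
\end{lemma}

\begin{proof}
Let $\zeta=\chi-\chi'$ and $B=2A\ell$. For $r\in[0,1]$, let $w^r_n$ be the solution of \eqref{eq:S} for the array $\chi-r\zeta$. Since $g\leq1$ and $g'\leq1$,
\[
0\leq w_{n+1}-w^r_{n+1}\leq\bar\chi_nP_T(w_n-w_n^r)+\frac1J\sum_jP_{T-t_j}\zeta_{n,j}.
\]
Hence $\|w_n-w_n^r\|_1\leq B$ for all $n$. By Proposition~\ref{prop:heat}, we also have $\|w_n-w^r_n\|_\infty\leq3B(nT)^{-1/2}$ for $n\geq2\ell$.

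When $\chi$ is replaced by $\chi-r\zeta$, the only factors in \eqref{eq:dchi} that can increase are the $g'(P_{t_j}w_n)$ with $n\geq1$. By \eqref{eq:curv} and $T\geq J^2$, their logarithms increase in total by at most
\[
\sum_{n\leq B^6}\frac{11}n+\sum_{n>B^6}48B\,n^{-7/6}\leq66\log B+C .
\]
Also, $F$ decreases by at most $B$, so $(F+200)^{-2}$ increases by a factor of at most $CB^2$. Thus $\partial_\chi\Phi[\zeta]$ increases by a factor of at most $CB^{68}$. Integrating over $r$ proves the lemma.
\end{proof}

\section{Spread of the infection}\label{sect:spread}

Survival is monotone in the density, so we assume $\lambda\leq1$. We apply Theorem~\ref{thrm:dec} with $M=10$, and set $\rho=\rho_0$ and $J=\lceil48/\rho\rceil$. Then $48\leq\rho J\leq49$, and $J$ does not depend on $T$. Below, ``$T$ large'' is always uniform in the network and in $N$, and we assume that $e^{-\gamma T}\geq1/2$.

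We follow the infection from each cloud to the next. First we describe one generation, on the time interval $[0,T]$. There are two independent clouds: infected \emph{parents} with density $u$, where $\|u\|_1<\infty$, and \emph{children} with density $\rho\theta$, where $0\leq\theta\leq1$. Discard all particles that have a recovery mark in $[0,T]$. Let $\Pi$ be the Poisson process of the remaining parents, and let $\Lambda$ be its intensity.

Write $u_j=P_{t_j}u$. Whenever a parent and a child are at the same site $x$ at one of the times $t_j$, we declare the contact \emph{valid}, independently, with probability
\[
a_j(x)=\frac{g(u_j(x))}{\mu_x\,u_j(x)}\leq\frac1{\mu_x},
\]
where $g(0)/0$ is read as $1$. A remaining child with a valid contact is \emph{selected}. Selected children are infected at time $T$. A parent with trajectory $\pi$ has a valid contact with a child with trajectory $\omega$ with probability
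\[
h_\pi(\omega)=1-\prod_j(1-e_j),\qquad e_j=a_j(\omega_{t_j})\one\{\pi_{t_j}=\omega_{t_j}\}.
\]
For a function $\varphi$ of the trajectory, define
\[
\cD[\varphi](y)=\frac{\rho\,e^{-\gamma T}}{\mu_y}\sum_x\theta(x)\mu_x\,\E_x\big[\varphi(Y)\one\{Y_T=y\}\big].
\]
Given $\Pi$, the positions of the selected children at time $T$ form a Poisson process with density
\[
U=\cD\Big[1-\prod_{\pi\in\Pi}(1-h_\pi)\Big].
\]

\begin{lemma}\label{lem:gen}
Let $T$ be large, and let $\Phi(\cdot)=\Phi(\cdot,\chi)$ for any $N$ and any admissible $\chi$. Then
\[
\E\,\Phi(U)\geq\Phi\Big(\frac1J\sum_jP_{T-t_j}\big[2(P_{t_j}\theta)\,g(u_j)\big]\Big).
\]
\end{lemma}

\begin{proof}
Let $p(\omega)=\int h_\pi(\omega)\Lambda(d\pi)$. We have $\int e_j\,d\Lambda=e^{-\gamma T}g(u_j(\omega_{t_j}))\leq1/J$, so $p\leq1$. For $j<l$, the Markov property and Proposition~\ref{prop:heat} give
\[
\int e_je_l\,d\Lambda\leq2(J/T)^{1/2}\int e_j\,d\Lambda .
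\]
Since $h_\pi\geq\sum_je_j-\sum_{j<l}e_je_l$, it follows that for large $T$,
\begin{equation}\label{eq:p}
p(\omega)\geq\tfrac14\sum_jg(u_j(\omega_{t_j})).
\end{equation}
Also, $a_j(x)\leq1/\mu_x$ implies $\|\cD[h_\pi]\|_1\leq\rho J\leq49$ for every $\pi$.

For $r\in[0,1]$, let $\Pi_r$ be a Poisson process with intensity $r\Lambda$, and set
\[
R_r=e^{-(1-r)p/2}\prod_{\pi\in\Pi_r}(1-h_\pi),\qquad U^r=\cD[1-R_r].
\]
By Lemma~\ref{lem:poisson}(c),
\[
\frac d{dr}\E\,\Phi(U^r)=\E\int\Big\{\Phi\big(U^r+\cD[R_rh_\pi]\big)-\Phi(U^r)-\tfrac12\,\partial_u\Phi(U^r)\big[\cD[R_rh_\pi]\big]\Big\}\Lambda(d\pi).
\]
This is non-negative by Lemma~\ref{lem:add}. Hence $\E\,\Phi(U)\geq\Phi(\cD[1-e^{-p/2}])$. Finally, $1-e^{-p/2}\geq p/3$, so \eqref{eq:p} gives
\[
\cD[1-e^{-p/2}]\geq\frac\rho{24}\sum_jP_{T-t_j}\big[(P_{t_j}\theta)\,g(u_j)\big],
\]
and $\rho/24\geq2/J$.
\end{proof}

Next we bring in the defects. Let $I_{k,s}=\{n\in\Z:d_{k-1}\leq nT-s\leq2L_k\}$ be the set of clouds affected by $\cM_{k,s}$. Define
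\[
\zeta^{k,s,x}_{n,j}=2A_k\one\{n\in I_{k,s}\}\,q_{nT+t_j-s}(x,\cdot),\qquad\epsilon_k=2^{-k-1}(3L_k)^{-2}.
\]
At time $mT$ we use only the defects that have appeared so far. For $n\geq m$, let
\begin{equation}\label{eq:chi}
\chi^m_{n,j}=\bigg(1+\sum_{(k,s):\ s\leq mT}\Big(\epsilon_k\one\{n\in I_{k,s}\}-\sum_{x\in\cM_{k,s}}\zeta^{k,s,x}_{n,j}\Big)\bigg)_+ .
\end{equation}
The bonus $\epsilon_k$ will compensate for the defects of $\cM_{k,s}$. For each $k$, at most $3L_k$ times $s$ contribute to \eqref{eq:chi} for some $n\geq m$, and each of them affects at most $3L_k$ values of $n$. So the bonuses sum to at most $1/2$ over all $n\geq m$, and $\chi^m$ is admissible.

Write $\theta_m=(1-H(\cdot,mT))_+$. All defects that enter $\theta_m$ have appeared before time $mT$. Comparing \eqref{eq:chi} with \eqref{eq:H} gives
\begin{equation}\label{eq:real}
\chi^m_{m,j}\leq\big(2-2P_{t_j}H(\cdot,mT)\big)_+\leq2P_{t_j}\theta_m .
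\end{equation}

Fix $N\geq2$. For $m\leq N$, let $F_m$ and $\Phi_m$ be the functions of Section~\ref{sect:lyap} built from the steps $n=m,\dots,N-1$.

\begin{lemma}\label{lem:defects}
Let $T$ be large and $1\leq m\leq N$. Fix $u$ and all defects at times before $mT$. Then, averaging over the defects at time $mT$,
\[
\E\,\Phi_m(u,\chi^m)\geq\Phi_m(u,\chi^{m-1}).
\]
\end{lemma}

\begin{proof}
Let $s=mT$. Only finitely many levels $k$ have $s\in d_{k-1}\Z$, and we add their terms to \eqref{eq:chi} one at a time. Fix such a $k$, and write $I=I_{k,s}$ and $\zeta^x=\zeta^{k,s,x}$. Let $\xi$ be the array inside the positive part in \eqref{eq:chi} before this level is added. By dominated convergence, we may keep only the new defects that lie in a fixed finite set $V'\subset V$.

For $r\in[0,1]$, let $\cM^r$ be a Poisson process on $V'$ with intensity $rb_k\mu_x$, and set
\[
\xi^r=\xi+r\epsilon_k\one_I-\sum_{x\in\cM^r}\zeta^x,\qquad\chi=(\xi^r)_+ .
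\]
By Lemma~\ref{lem:poisson}(c), the right derivative of $\E\,\Phi_m(u,\chi)$ in $r$ is at least the expectation of
\begin{equation}\label{eq:der}
\epsilon_k\,\partial_\chi\Phi_m\big[\one_I\one\{\xi^r>0\}\big]-b_k\sum_{x\in V'}\mu_x\big\{\Phi_m(u,\chi)-\Phi_m(u,(\xi^r-\zeta^x)_+)\big\}.
\end{equation}
We have $0\leq\chi-(\xi^r-\zeta^x)_+\leq\zeta^x\one\{\xi^r>0\}$. Apply Lemma~\ref{lem:remove} with $A=2A_k$ and $\ell=2L_k/T+1\leq3L_k$, and use $\sum_x\mu_x\zeta^x=2A_k\one_I$. This bounds the subtracted term in \eqref{eq:der} by
\[
Cb_kA_k(A_kL_k)^{68}\,\partial_\chi\Phi_m\big[\one_I\one\{\xi^r>0\}\big].
\]
Since $\epsilon_k\geq cA_k^{-1}L_k^{-2}$, it follows from \eqref{eq:small} that \eqref{eq:der} is non-negative for all $k$ once $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:survival}]
By Theorem~\ref{thrm:dec}, it suffices to show that in the system of clouds, with probability at least $1-\epsilon$, there is an infection path up to time $NT$, for arbitrary $N\geq2$.

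\emph{The first generation.} Let $J_0$ be a large integer, and let $s_j=jT/J_0$ for $1\leq j\leq J_0$. Let $\pi$ be the trajectory of the added particle. Suppose that this particle has no recovery mark in $[0,T]$; otherwise set $U_1=0$. Select children in cloud $0$ as above, but test for contacts with $\pi$ at the times $s_j$, and declare a contact at $x$ valid with probability $1/\mu_x$. Given $\pi$ and the defects, the selected children form a Poisson process at time $T$. Call its density $U_1$.

We have $U_1\leq\bar U:=\rho\sum_jq_{T-s_j}(\pi_{s_j},\cdot)$. The function $\bar U$ does not depend on the defects, and $\|\bar U\|_1=\rho J_0$. Inclusion--exclusion as in \eqref{eq:p}, now averaging over the child, gives for large $T$
\[
\|U_1\|_1\geq\frac\rho4\sum_jP_{s_j}\theta_0(\pi_{s_j})\geq\frac{\rho J_0}4-\frac\rho4\sum_j\big(P_{s_j}H(\cdot,0)\big)(\pi_{s_j}).
\]
By Lemma~\ref{lem:add} with $B=\rho J_0$, we have $F_1(U_1,\chi^1)\geq\frac34\partial_uF_1(0,\chi^1)[U_1]$. Since $g'(0)=1$, this derivative equals $\sum_xU_1(x)\psi(x)\mu_x$. Here $\psi(x)$ is the average of a product of factors $\chi^1_{n,j}$, one for each $n$, evaluated along a walk from $x$ with independent uniform choices of $j$.

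Using $\prod_n(1-z_n)_+\geq1-\sum_nz_n$ in \eqref{eq:chi}, we get $\psi\geq1-R$, where $R\geq0$ is a function of the defects with
\[
\E[R(x)]\leq\eta:=\sum_k2A_kb_k(3L_k)^2\qquad\text{for all }x .
\]
We also have $\E[H(x,0)]\leq\eta$. Hence $\partial_uF_1(0,\chi^1)[U_1]\geq\rho J_0/4-Z$, where $Z\geq0$ and $\E Z\leq2\rho J_0\eta$. By Markov's inequality, $F_1(U_1,\chi^1)\geq\rho J_0/11$ except with probability $16\eta$. Therefore
\begin{equation}\label{eq:start}
\E\,\Phi_1(U_1,\chi^1)\geq e^{-\gamma T}(1-16\eta)\,\frac{\rho J_0}{\rho J_0+2200}.
\end{equation}
By \eqref{eq:small}, $\eta\to0$ as $T\to\infty$. Choose $J_0$ large, then $T$ large, and then $\gamma_0$ small, so that the right side of \eqref{eq:start} is at least $1-\epsilon$ for all $\gamma\leq\gamma_0$. These choices depend only on $\lambda$ and $\epsilon$.

\emph{Later generations.} For $m\geq1$, the particles selected in cloud $m-1$ are the parents during $[mT,(m+1)T]$, and cloud $m$ provides the children. Perform the step described before Lemma~\ref{lem:gen} with $u=U_m$ and $\theta=\theta_m$. Let $\Pi_m$ be the process of trajectories, during this interval, of the parents that are not discarded. Let $U_{m+1}$ be the resulting density.

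Let $\mathcal F_m$ be generated by the added particle, the defects at times up to $mT$, and $\Pi_1,\dots,\Pi_{m-1}$. Given the defects, these data do not involve the clouds from $m-1$ on. So, given $\mathcal F_m$, the parents form a cloud with density $U_m$ and have fresh recovery marks, and the children form an independent cloud with density $\rho\theta_m$. By Lemma~\ref{lem:gen} and \eqref{eq:real},
\[
\E\big[\Phi_{m+1}(U_{m+1},\chi^m)\,\big|\,\mathcal F_m\big]\geq\Phi_{m+1}(\cS_mU_m,\chi^m)=\Phi_m(U_m,\chi^m),
\]
where $\cS_m$ is built from $\chi^m$. The defects at time $(m+1)T$ are independent of $\mathcal F_m$ and $\Pi_m$. Lemma~\ref{lem:defects} then shows that $\Phi_m(U_m,\chi^m)$, $1\leq m\leq N$, is a submartingale. With \eqref{eq:start},
\[
\PP[U_N\neq0]\geq\E\,\Phi_N(U_N,\chi^N)\geq1-\epsilon .
\]
If $U_N\neq0$, then $\Pi_{N-1}$ is not empty, and each of its particles is infected at time $NT$.
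\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:endemic}]
By Lemma~\ref{lem:poisson}(a), the expected number is $\lambda\mu_x$ times the probability that an added particle, located at $x$ at time $t$, is reached by an infection path from some particle at time $0$. The trajectories and the recovery marks are invariant in law under reversal of $[0,t]$, and reversal maps infection paths to infection paths. So this probability is the probability that the infection started from $x$ lasts until time $t$, which is at least $1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:slow}]
Take the half-line $\{0,1,2,\dots\}$ with $o=0$. Join each vertex $k\geq1$ to the root of a complete binary tree of depth $k$. It suffices to treat $\gamma=0$.

A \emph{chain} is a sequence of distinct particles together with increasing switching times, such that at each switching time one of two consecutive particles jumps onto the site of the other. The chain follows each particle between its switching times. Every infection path yields a chain from $o$ with the same endpoint: keep only the particles of the path, and trace back who first infected whom. Adding a particle at $o$ changes the law of the system in an absolutely continuous way, so we ignore that particle in almost sure statements about chains.

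We count chains by their first moment, as in \cite{KS05}. Particles enter a given site at rate at most $3\lambda$, and the mean number of particles at a site is at most $3\lambda$. Consider chains that begin with a jump to $x_0$ during $[0,n^2]$, and then jump to $x_1,\dots,x_m$ after holding times $s_1,\dots,s_m$. By repeated use of Lemma~\ref{lem:poisson}(a), their expected number has density at most
\begin{equation}\label{eq:chain}
3\lambda n^2\prod_{i=1}^m\frac{(1+3\lambda)\,e^{-(1-3\lambda)s_i}}{\mu_{x_{i-1}}}\,ds_i .
\end{equation}
The factor $1+3\lambda$ accounts for a switch on arrival at a site, and $e^{3\lambda s_i}$ accounts for switches while waiting there.

Let $x_0=k\in[n,2n]$ and $\ell=\lceil300\log n\rceil$. By \eqref{eq:chain}, the expected number of chains that make $\lceil n/2\rceil$ jumps within time $n/20$ is at most $n^22^{-n/2}$. Within distance $n/2$ of $k$, the graph agrees with the $3$-regular tree, whose walk has spectral radius $2\sqrt2/3$. So the expected number of chains that reach $k+\ell$ in fewer than $n/2$ jumps is at most
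\[
n^2\sum_{m\geq\ell}\Big(\frac{1+3\lambda}{1-3\lambda}\cdot\frac{2\sqrt2}3\Big)^m\leq Cn^2(0.98)^\ell\leq Cn^{-4}.
\]
By the Borel--Cantelli lemma, almost surely for all large $n$, no chain that jumps to some $k\in[n,2n]$ by time $n^2$ goes on to reach $k+\ell$ within time $n/20$. A chain from $o$ to $2n$ passes through all vertices of $[n,2n]$. Hence the infection needs time at least $cn^2/\log n$ to reach $2n$. Until then, all infected particles are within distance $4n$ of $o$, and the theorem follows.
\end{proof}

\appendix
\section{Appendix: Standard results on Poisson processes}

For parts (a) and (b) below, see \cite{LP}.

\begin{lemma}\label{lem:poisson}
Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\Lambda$.
\begin{itemize}
\item[(a)] (Mecke's formula.) For measurable $\phi\geq0$,
\[
\E\sum_{z\in\Pi}\phi(z,\Pi)=\int\E\,\phi(z,\Pi+\delta_z)\,\Lambda(dz).
\]
\item[(b)] Let $v\geq0$ be $\Lambda$-integrable and $Z=\sum_{z\in\Pi}v(z)$. Then $\E e^{-Z}=\exp\{-\int(1-e^{-v})\,d\Lambda\}$. Under the law with density $e^{-Z}/\E e^{-Z}$, the process $\Pi$ is Poisson with intensity $e^{-v}\Lambda$.
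\item[(c)] Let $\Pi_r$ be Poisson with intensity $(1-r)\Lambda_0+r\Lambda_1$, where $\Lambda_0$ and $\Lambda_1$ are finite. Let $\phi_r$ be a bounded functional that is uniformly Lipschitz in $r$, with right derivative $\dot\phi_r$. Then $r\mapsto\E\,\phi_r(\Pi_r)$ is Lipschitz, with right derivative
\[
\E\,\dot\phi_r(\Pi_r)+\int\E\big[\phi_r(\Pi_r+\delta_z)-\phi_r(\Pi_r)\big]\,(\Lambda_1-\Lambda_0)(dz).
\]
\end{itemize}
\end{lemma}

Part (c) follows by differentiating, term by term, the expansion of $\E\,\phi_r(\Pi_r)$ according to the number of points of $\Pi_r$.

\end{document}
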